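\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\ad}{ad}

\newcommand{\calO}{\mathcal O}
\newcommand{\goa}{\mathfrak a}
\newcommand{\gob}{\mathfrak b}
\newcommand{\gog}{\mathfrak g}
\newcommand{\gon}{\mathfrak n}
\newcommand{\got}{\mathfrak t}
\newcommand{\hPhi}{\widehat\Phi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Full commutativity and sphericality]{Full commutativity and sphericality:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a theorem of Fan and Stembridge, Gandini determined in terms of commutativity and full commutativity which elements of a Weyl group give rise to spherical nilpotent orbits, and which ad-nilpotent ideals of a Borel subalgebra are spherical. We give a short proof of both results, for all complex simple Lie algebras. The main point is that the root vectors occurring in a minimal counterexample must commute. Apart from textbook material, the proof relies only on Panyushev's criterion for a nilpotent orbit to be spherical.
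\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a simple complex algebraic group of adjoint type, and $T \subset B$ are a maximal torus and a Borel subgroup. We write $\got \subset \gob \subset \gog$ for the Lie algebras and $\gon$ for the nilradical of $\gob$. These choices determine a root system $\Phi = \Phi^+ \sqcup \Phi^-$ with base $\Delta$, root spaces $\gog_\alpha$, and a Weyl group $W$ with reflections $s_\alpha$. We fix a $W$-invariant scalar product $(\cdot,\cdot)$ on the real span of $\Phi$.

Following Fan \cite{Fan} and Stembridge \cite{St} respectively, an element $w \in W$ is called
\begin{itemize}
\item \textit{commutative} if none of its reduced words has a factor $s_\alpha s_\beta s_\alpha$ with $\|\alpha\| \leq \|\beta\|$;
\item \textit{fully commutative} if none of its reduced words has an alternating factor $s_\alpha s_\beta s_\alpha \cdots$ of length $m \geq 3$, where $m$ is the order of $s_\alpha s_\beta$.
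\end{itemize}
The same definitions apply in the affine Weyl group $\widehat W$.

For $\Psi \subset \Phi^+$ put $\goa_\Psi = \bigoplus_{\alpha \in \Psi} \gog_\alpha$. The \textit{inversion set} of $w \in W$ is $\Phi(w) = \Phi^+ \cap w^{-1}\Phi^-$, and $\calO_w$ denotes the nilpotent orbit whose intersection with $\goa_{\Phi(w)}$ is dense in that space.

An orbit is \textit{spherical} when $B$ has an open orbit in it. Panyushev \cite[Theorem 3.1]{Pa} proved that, for $x \in \gog$ nilpotent,
\begin{equation} \label{eq:Pa}
G.x \text{ is spherical} \quad \Longleftrightarrow \quad (\ad x)^4 = 0.
\end{equation}
A subspace of $\gon$ is called \textit{spherical} when all its elements satisfy these conditions. As $(\ad x)^4 = 0$ is a closed condition, $\calO_w$ is spherical exactly when $\goa_{\Phi(w)}$ is.

The purpose of this note is to give a short proof of the two main results of Gandini's paper \cite{Ga}. The first one extends a theorem of Fan and Stembridge \cite{FS}, who treated the simply laced types.

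\begin{theorem}[{\cite[Theorem 1.1]{Ga}}] \label{thm:W}
For $w \in W$, the orbit $\calO_w$ is spherical if and only if
\begin{itemize}
\item[i)] $w$ is commutative, when $\Phi$ is simply laced or of type $G_2$;
\item[ii)] $w$ is fully commutative, when $\Phi$ is doubly laced.
\end{itemize}
\end{theorem}

The second one concerns the \textit{ad-nilpotent ideals} of $\gob$, that is, the ideals contained in $\gon$. Cellini and Papi \cite{CP0} encode such an ideal $\goa$ by an element $w_\goa \in \widehat W$, defined in Section \ref{ssec:ideals}. Panyushev and R\"ohrle showed that the abelian ideals are spherical \cite{PR1}, and listed the maximal spherical ideals in every type \cite{PR2}.

\begin{theorem}[{\cite[Theorem 1.3]{Ga}}] \label{thm:ideals}
An ad-nilpotent ideal $\goa$ of $\gob$ is spherical if and only if
\begin{itemize}
\item[i)] $w_\goa$ is commutative, when $\Phi$ is simply laced or of type $G_2$;
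\item[ii)] $w_\goa$ is fully commutative, when $\Phi$ is doubly laced.
\end{itemize}
\end{theorem}

In both theorems the difficulty is to prove that $(\ad x)^4$ vanishes. As in \cite{FS} and \cite{Ga}, we expand it into products of four root operators. Gandini then analyses the quadruples of roots whose sum is a difference of two roots, in a long argument with eight intermediate statements \cite[Lemma 3.4]{Ga}. Three more lemmas deal with the resulting configurations. They rest on the classification, by Chaput, Fresse and Gobet \cite{CFG}, of the orthogonal sets of roots which give non-spherical orbits.

Two observations let us do without both the analysis and the classification. First, a single conjugation shows that in a counterexample of minimal support the four root operators commute. Each of them may then be applied first or last, and this determines all the scalar products in a few lines. Second, the configurations that remain are all excluded by one pigeonhole statement about three roots, Lemma \ref{lem:three}.

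Several ingredients come from the earlier proofs. Excluding four orthogonal roots whose half sum is a root is the method of \cite{FS} and \cite[Lemma 3.7]{Ga}. Claim \ref{cl:long} below is one of the steps of \cite[Lemma 3.4]{Ga}. The conjugation in Claim \ref{cl:commute} is used in \cite[Lemma 3.9]{Ga}, at the end of the argument and for one particular configuration; see also \cite[Section 3]{CFG} for a similar reduction for orthogonal sets. The roots $\gamma_i + \gamma_j - \gamma_k$ of our last step appear in \cite[Lemma 3.8]{Ga}. We prove everything that we take from these papers. Beyond textbook facts, we only assume \eqref{eq:Pa} and the existence of $w_\goa$, which is needed to state Theorem \ref{thm:ideals}.

The note is arranged as follows. Outside type $G_2$, Section \ref{sec:reduction} derives both theorems from a criterion on angles between roots, and Section \ref{sec:proof} proves that criterion. Type $G_2$ is settled in Section \ref{sec:G2}.

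\section{Fully commutative elements and non-obtuse sets of roots} \label{sec:reduction}

The ad-nilpotent ideals of $\gob$ are the spaces $\goa_\Psi$ for which $\Psi \subset \Phi^+$ is a \textit{combinatorial ideal}, meaning that $(\Psi + \Phi^+) \cap \Phi \subset \Psi$. Two roots form an \textit{obtuse pair} if their scalar product is negative, and a set of roots is \textit{non-obtuse} if it contains no such pair. The next statement is \cite[Theorem 2.3]{Ga}. Our proof of it occupies Section \ref{sec:proof}.

\begin{theorem} \label{thm:angles}
Assume that $\Phi$ is not of type $G_2$. If $\Psi \subset \Phi^+$ is an inversion set or a combinatorial ideal, then $\goa_\Psi$ is spherical if and only if $\Psi$ is non-obtuse.
\end{theorem}

\subsection{Inversions in the affine Weyl group}

Let $\hPhi = \Phi + \mathbb Z \delta$ be the set of real affine roots. Its base is $\Delta \cup \{\delta - \theta\}$, where $\theta$ is the highest root of $\Phi$. We extend $(\cdot,\cdot)$ so that $\delta$ lies in its kernel. For $w \in \widehat W$ put $\hPhi(w) = \hPhi^+ \cap w^{-1}\hPhi^-$; this is $\Phi(w)$ if $w \in W$.

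We use the following standard fact \cite[Sections 3.1 and 4.4]{BB}. The inclusion $\hPhi(v) \subset \hPhi(w)$ holds if and only if some reduced word for $w$ ends with one for $v$, and in that case
\begin{equation} \label{eq:inv}
\hPhi(w) = \hPhi(v) \sqcup v^{-1} \hPhi(wv^{-1}).
\end{equation}

The proposition below is due to Fan and Stembridge \cite{FS} in simply laced type. In \cite[Corollary 2.6]{Ga} it is deduced from a theorem of Cellini and Papi \cite{CP}. We include a direct argument.

\begin{proposition} \label{prop:fc}
Assume that $\Phi$ is not of type $A_1$ or $G_2$. Then $w \in \widehat W$ is fully commutative if and only if $\hPhi(w)$ is non-obtuse.
\end{proposition}

\begin{proof}
An obtuse pair of simple roots $\alpha, \eta$ is a base of a subsystem of type $A_2$ or $B_2$. The positive roots of this subsystem are the inversions of its longest element $w_{\alpha\eta} = s_\alpha s_\eta s_\alpha \cdots$. If $w$ is not fully commutative, it has a reduced factorization $u\, w_{\alpha\eta}\, v$, and by \eqref{eq:inv} the obtuse pair $v^{-1}\alpha, v^{-1}\eta$ lies in $\hPhi(w)$.

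For the converse, suppose that $w$ has minimal length among the fully commutative elements with an obtuse pair of inversions. If $\alpha \in \hPhi(w)$ is simple, then $ws_\alpha$ is shorter and fully commutative, so $\hPhi(w) \smallsetminus \{\alpha\} = s_\alpha \hPhi(ws_\alpha)$ is non-obtuse. Hence
\begin{equation} \label{eq:star}
\text{a simple root in $\hPhi(w)$ belongs to every obtuse pair in $\hPhi(w)$.}
\end{equation}

Take a reduced word $w = \cdots s_\eta s_\alpha$. Then $\alpha$ and $s_\alpha\eta$ are inversions, and $\hPhi(w)$ contains an obtuse pair $\{\alpha,\beta\}$. The root $\eta$ is not an inversion: otherwise $\eta = \beta$ by \eqref{eq:star}, so $\hPhi(w_{\alpha\eta}) \subset \hPhi(w)$ and $w$ is not fully commutative. In particular $s_\alpha \eta \neq \eta$. List consecutive roots of the plane spanned by $\alpha$ and $\eta$ in angular order:
\[
\rho_1 = \alpha, \quad \rho_2 = s_\alpha \eta, \quad \ldots, \quad \rho_m = \eta, \quad \rho_{m+1} = -\alpha \qquad (m = 3 \text{ or } 4).
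\]
Since $m \leq 4$, the only positive root of this plane forming an obtuse pair with $\alpha$ is $\eta$. So $\beta$ lies outside the plane.

Choose $k$ with $2 \leq k < m$ such that $\rho_k$ is an inversion and $\rho_{k+1}$ is not. We have $(\beta,\rho_k) \geq 0$ by \eqref{eq:star}, and $(\beta,\rho_{m+1}) > 0$. Therefore $(\beta,\rho_j) > 0$ for $k < j \leq m+1$. If $s$ is the reflection in $\rho_{k+1}$, then $s\beta = \beta - c\rho_{k+1}$ with $c > 0$. This root is positive because $\beta$ involves a simple root other than $\alpha$ and $\eta$, and it is an inversion because $w\beta - c\, w\rho_{k+1}$ is negative. Finally $s\rho_k = -\rho_{k+2}$, so
\[
(s\beta, \rho_k) = -(\beta, \rho_{k+2}) < 0.
\]
Neither $s\beta$ nor $\rho_k$ equals $\alpha$, and this contradicts \eqref{eq:star}.
\end{proof}

\subsection{Spherical orbits and spherical ideals} \label{ssec:ideals}

Let $\goa = \goa_\Psi$ be an ad-nilpotent ideal. Define subsets of $\Psi$ by $\Psi^{(1)} = \Psi$ and $\Psi^{(k+1)} = (\Psi^{(k)} + \Psi) \cap \Phi$. By \cite[Section 2]{CP0} there is a unique $w_\goa \in \widehat W$ such that
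\begin{equation} \label{eq:wa}
\hPhi(w_\goa) = \{ k\delta - \alpha \mid k \geq 1, \ \alpha \in \Psi^{(k)} \}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:W} and \ref{thm:ideals} outside type $G_2$]
In type $A_1$ all nilpotent orbits are spherical and the elements $w$, $w_\goa$ have length at most one, so both statements hold. Let the rank be at least two. If $\Phi$ is simply laced, commutativity and full commutativity in $\widehat W$ are then the same condition. Thus Theorem \ref{thm:W} is the combination of Theorem \ref{thm:angles} and Proposition \ref{prop:fc}. So is Theorem \ref{thm:ideals}, because \eqref{eq:wa} shows that $\hPhi(w_\goa)$ is non-obtuse exactly when $\Psi$ is.
\end{proof}

\section{Proof of Theorem \ref{thm:angles}} \label{sec:proof}

We begin with a well-known fact (compare \cite[Lemma 3.1]{Ga}), valid in every type.

\begin{lemma} \label{lem:obtuse}
Let $\alpha,\beta \in \Phi^+$ be an obtuse pair with $\alpha - \beta \notin \Phi$. If $x \in \gog_\alpha \oplus \gog_\beta$ has two non-zero components, then $(\ad x)^4 \neq 0$.
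\end{lemma}

\begin{proof}
Let $h \in \got$ be the linear combination of $\alpha^\vee$ and $\beta^\vee$ with $\alpha(h) = \beta(h) = 2$. As $\alpha - \beta$ is not a root, $h = [x,y]$ for some $y \in \gog_{-\alpha} \oplus \gog_{-\beta}$. Then $(x,h,y)$ is an $\mathfrak{sl}_2$-triple, and $\ad h$ has the eigenvalue $4$ on $\gog_{\alpha+\beta} \neq 0$. Hence $(\ad x)^4 \neq 0$.
\end{proof}

For the rest of the section $\Phi$ is not of type $G_2$, and $\Psi$ is an inversion set or a combinatorial ideal. Scale $(\cdot,\cdot)$ so that long roots have squared length $2$ and short roots have squared length $1$. In simply laced type every root counts as long. An obtuse pair has $\|\alpha - \beta\|^2 > 2$, so Lemma \ref{lem:obtuse} proves the ``only if'' part of Theorem \ref{thm:angles}.

For the other direction we record two elementary properties of roots $\alpha,\gamma \in \Phi$.
\begin{itemize}
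\item[(R1)] If $\alpha \neq \gamma$ and $(\alpha,\gamma) > 0$, then $(\alpha,\gamma)$ equals $\frac12$ when both roots are short, and $1$ otherwise.
\item[(R2)] If $\alpha$ is long and $\alpha - \gamma \in \Phi \cup \{0\}$, then $(\alpha,\gamma) \geq 1$.
\end{itemize}
The first is read off from the root systems $A_2$ and $B_2$. The second follows from it, since $\|\alpha - \gamma\| \leq \|\alpha\|$ forces $(\alpha,\gamma) > 0$.

The assumption that $\Psi$ is an inversion set or a combinatorial ideal enters only through the next lemma.

\begin{lemma} \label{lem:three}
Let $\eta_1,\eta_2,\eta_3 \in \Phi$. Suppose that $\eta_1 + \eta_2 \in \Psi + \Psi$, and that $\eta_1 + \eta_3$ and $\eta_2 + \eta_3$ lie in $\Psi \cup (\Psi + \Psi)$. Then some $\eta_i$ belongs to $\Psi$.
\end{lemma}

\begin{proof}
Let $\Psi = \Phi(w)$. For $i \neq j$ the vectors $\eta_i + \eta_j$ and $-w(\eta_i + \eta_j)$ are sums of positive roots. So at most one $\eta_i$ is negative, and at most one $w\eta_i$ is positive. Some index is left over, and for this index $\eta_i \in \Phi(w)$.

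Let $\Psi$ be a combinatorial ideal, and write $\eta_1 + \eta_2 = \gamma + \gamma'$ with $\gamma,\gamma' \in \Psi$. Since $(\eta_1 + \eta_2, \gamma + \gamma') > 0$, we may assume that $(\eta_1,\gamma) > 0$. Then $\mu = \eta_1 - \gamma$ lies in $\Phi \cup \{0\}$. If $\mu \in \Phi^-$, then $\eta_2 = \gamma' - \mu \in \Psi$. Otherwise $\eta_1 = \gamma + \mu \in \Psi$.
\end{proof}

\begin{lemma} \label{lem:half}
Suppose that $\Psi$ is non-obtuse. Let $\gamma_1,\gamma_2,\gamma_3,\gamma_4 \in \Psi$ be pairwise orthogonal, except that $\gamma_3 = \gamma_4$ is allowed. Then $\alpha = \frac12(\gamma_1 + \gamma_2 + \gamma_3 + \gamma_4)$ is not a root.
\end{lemma}

\begin{proof}
Suppose it is, and put $\eta_i = s_{\gamma_i}\alpha$ for $i = 1,2,3$. Then $\eta_1 + \eta_2 = \gamma_3 + \gamma_4$. The sums $\eta_1 + \eta_3$ and $\eta_2 + \eta_3$ are $\gamma_2 + \gamma_4$ and $\gamma_1 + \gamma_4$ if $\gamma_3 \neq \gamma_4$, and they are $\gamma_2$ and $\gamma_1$ if $\gamma_3 = \gamma_4$. By Lemma \ref{lem:three} some $\eta_i$ is in $\Psi$. This is impossible, because $(\eta_i,\gamma_i) = -(\alpha,\gamma_i) < 0$.
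\end{proof}

The following proposition completes the proof of Theorem \ref{thm:angles}.

\begin{proposition} \label{prop:main}
If $\Psi$ is non-obtuse, then $(\ad x)^4 = 0$ for all $x \in \goa_\Psi$.
\end{proposition}

\begin{proof}
Suppose not. Choose a counterexample $x = \sum_{\gamma \in \Gamma} x_\gamma$, with $0 \neq x_\gamma \in \gog_\gamma$, whose support $\Gamma \subset \Psi$ is minimal. The polynomial $(\sum_{\gamma \in \Gamma} t_\gamma \ad x_\gamma)^4$ in the variables $t_\gamma$ is non-zero. By minimality it vanishes on every hyperplane $t_\gamma = 0$, so each of its monomials involves all the variables. We can therefore write $\Gamma = \{\gamma_1,\gamma_2,\gamma_3,\gamma_4\}$, with repetitions allowed, in such a way that
\[
M = \ad(x_{\gamma_1}) \ad(x_{\gamma_2}) \ad(x_{\gamma_3}) \ad(x_{\gamma_4}) \neq 0.
\]
Put $\gog_0 = \got$ and choose $\alpha,\beta \in \Phi \cup \{0\}$ with $0 \neq M(\gog_{-\beta}) \subset \gog_\alpha$. Then
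\[
\gamma_1 + \gamma_2 + \gamma_3 + \gamma_4 = \alpha + \beta.
\]

\begin{claim} \label{cl:long}
\textit{A long $\gamma_i$ is orthogonal to every $\gamma_j$ with $j \neq i$.}
\end{claim}

The vector $\sum_{j \neq i} \gamma_j$ has squared length at least $3$, so it differs from $\beta$ and from $\alpha$. Equivalently, $\gamma_i$ differs from $\alpha$ and from $\beta$. By (R1),
\[
2 + \sum_{j \neq i} (\gamma_i,\gamma_j) = (\gamma_i,\alpha) + (\gamma_i,\beta) \leq 2,
\]
and the terms of the sum are non-negative. \hfill $\bigtriangleup$

\begin{claim} \label{cl:commute}
\textit{No sum of two elements of $\Gamma$ is a root. Hence the factors of $M$ commute.}
\end{claim}

Suppose that $\gamma + \gamma' \in \Phi$ with $\gamma,\gamma' \in \Gamma$. Since $\|\gamma + \gamma'\|^2 \leq 2$ and $(\gamma,\gamma') \geq 0$, the roots $\gamma,\gamma'$ are short and orthogonal. Thus $\mu = \gamma' - \gamma = s_\gamma(\gamma + \gamma')$ is a long root. Choose $e \in \gog_\mu$ with $[e,x_\gamma] = -x_{\gamma'}$.

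If $\eta \in \Gamma$ and $[e,x_\eta] \neq 0$, then (R2) gives $(\mu,-\eta) \geq 1$, that is,
\[
(\eta,\gamma) \geq 1 + (\eta,\gamma') \geq 1.
\]
So $\eta$ is short by Claim \ref{cl:long}, and then $\eta = \gamma$ by (R1). Consequently $\exp(\ad e)\,x = x - x_{\gamma'}$. This conjugate of $x$ is a counterexample with smaller support, a contradiction. \hfill $\bigtriangleup$

\begin{claim} \label{cl:alpha}
\textit{The weight $\alpha$ is a long root, $\beta = \alpha$, and $(\alpha,\gamma_i) = 1$ for all $i$.}
\end{claim}

If neither $\alpha$ nor $\beta$ were a long root, we would have
\[
4 \leq \sum_i \|\gamma_i\|^2 \leq \|\alpha + \beta\|^2 \leq 4.
\]
Equality throughout would make the $\gamma_i$ pairwise orthogonal and $\alpha = \beta$ a root, against Lemma \ref{lem:half}.

By Claim \ref{cl:commute} any factor of $M$ may be applied last or first, so $\alpha - \gamma_i$ and $\beta - \gamma_i$ lie in $\Phi \cup \{0\}$ for all $i$. This is symmetric in $\alpha$ and $\beta$, so we may assume that $\alpha$ is long. Then $(\alpha,\gamma_i) \geq 1$ by (R2), and
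\[
4 \leq \sum_i (\alpha,\gamma_i) = 2 + (\alpha,\beta) \leq 4.
\]
Equality throughout gives the claim. \hfill $\bigtriangleup$

\medskip
\textit{End of the proof.} Two short roots $\gamma_i,\gamma_j$ are never orthogonal. Otherwise Claim \ref{cl:alpha} gives $\|\alpha - \gamma_i - \gamma_j\|^2 = 2 - 4 + 2 = 0$, against Claim \ref{cl:commute}. Moreover, for a short $\gamma_i$ we have
\[
\sum_{j \neq i} (\gamma_i,\gamma_j) = (\gamma_i, 2\alpha) - 1 = 1.
\]
A long $\gamma_j$ contributes $0$ to this sum. A short one contributes $1$ if it equals $\gamma_i$, and $\frac12$ otherwise. So the sequence $\gamma_1,\ldots,\gamma_4$ has no short term, or exactly two which are equal, or exactly three with mutual scalar products $\frac12$. The first two cases are ruled out by Claim \ref{cl:long} and Lemma \ref{lem:half}.

In the last case number the roots so that $\gamma_4$ is the long one, and let $\{i,j,k\} = \{1,2,3\}$. The long roots $s_{\gamma_k}\alpha = \alpha - 2\gamma_k$ and $s_{\gamma_4}\alpha = \alpha - \gamma_4$ have scalar product $-1$. Hence their sum
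\[
\eta_k = \gamma_i + \gamma_j - \gamma_k
\]
is a root. Since $\eta_i + \eta_j = 2\gamma_k$, Lemma \ref{lem:three} shows that $\eta_k \in \Psi$ for some $k$. But $\eta_k, \gamma_4, \gamma_k$ are pairwise orthogonal and
\[
\alpha = \tfrac12(\eta_k + \gamma_4 + \gamma_k + \gamma_k),
\]
which again contradicts Lemma \ref{lem:half}.
\end{proof}

\section{Type $G_2$} \label{sec:G2}

Let $\Phi$ be of type $G_2$, with short simple root $\alpha_1$, long simple root $\alpha_2$ and highest root $\theta = 3\alpha_1 + 2\alpha_2$. Write $s_0,s_1,s_2$ for the reflections in $\delta - \theta, \alpha_1, \alpha_2$. The remaining cases of Theorems \ref{thm:W} and \ref{thm:ideals} are contained in the following statement.

\begin{proposition}
Suppose either that $w \in W$ and $\Psi = \Phi(w)$, or that $\goa = \goa_\Psi$ is an ad-nilpotent ideal and $w = w_\goa$. The following are equivalent:
\begin{itemize}
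\item[i)] $\goa_\Psi$ is spherical;
\item[ii)] $\Psi$ contains at most one short root;
\item[iii)] $w$ is commutative.
\end{itemize}
\end{proposition}

\begin{proof}
In angular order the positive roots are
\[
\alpha_1, \quad 3\alpha_1 + \alpha_2, \quad 2\alpha_1 + \alpha_2, \quad \theta, \quad \alpha_1 + \alpha_2, \quad \alpha_2.
\]
They are alternately short and long, and the inversion sets are the initial and the final segments of the list. Put
\[
\Psi_0 = \{3\alpha_1 + \alpha_2, \ 2\alpha_1 + \alpha_2, \ \theta\}, \qquad \Psi_1 = \Psi_0 \cup \{\alpha_1 + \alpha_2\}.
\]
A combinatorial ideal is contained in $\Psi_0$ if it satisfies ii), and contains $\Psi_1$ otherwise.

ii) $\Rightarrow$ i). The set $\Psi$ is contained in a triple formed by a short root and its two neighbours in $\Phi$, and every such triple is $W$-conjugate to $\Psi_0$. The coefficient of $\alpha_1$ is at least $2$ on $\Psi_0$ and lies between $-3$ and $3$ on $\Phi$. Hence $(\ad x)^4 = 0$ for all $x \in \goa_{\Psi_0}$.

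i) $\Rightarrow$ ii). If ii) fails, then $\Psi$ contains the pair $\{\alpha_1 + \alpha_2, 2\alpha_1 + \alpha_2\}$ or its image $\{\alpha_1, 2\alpha_1 + \alpha_2\}$ under $s_2$. It suffices to treat the former. Under the group $\mathrm{SL}_2$ attached to $\alpha_1$, the space $\bigoplus_{k=0}^3 \gog_{k\alpha_1 + \alpha_2}$ is the module of binary cubics, with $\gog_{k\alpha_1 + \alpha_2} = \mathbb C X^k Y^{3-k}$. By Lemma \ref{lem:obtuse} the $G$-orbit of $X^3 + Y^3$ is not spherical. This cubic has two non-proportional linear factors, so it is conjugate to a cubic divisible by $XY$, that is, to an element of $\gog_{\alpha_1 + \alpha_2} \oplus \gog_{2\alpha_1 + \alpha_2}$.

ii) $\Leftrightarrow$ iii). Let first $\Psi = \Phi(w)$. The number of short roots in $\Psi$ is the number of letters $s_1$ in any reduced word for $w$. Such a word alternates, so it avoids $s_1s_2s_1$ exactly when this number is at most one.

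Let now $w = w_\goa$. Read from the right, the word $s_1s_2s_1s_2s_0$ has the successive inversions
\[
\delta - \theta, \quad \delta - (3\alpha_1 + \alpha_2), \quad \delta - (2\alpha_1 + \alpha_2), \quad 2\delta - \theta, \quad \delta - (\alpha_1 + \alpha_2).
\]
By \eqref{eq:wa}, the elements attached to $\Psi_0$ and $\Psi_1$ are therefore $s_1s_2s_0$ and $s_1s_2s_1s_2s_0$, and $\hPhi(w_\goa)$ grows with $\goa$. If $\Psi \subset \Psi_0$, then $w$ is a final segment of $s_1s_2s_0$, so it is commutative. If $\Psi \supset \Psi_1$, then $w$ has a reduced word ending in $s_1s_2s_1s_2s_0$, so it is not.
\end{proof}

\end{document}
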